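\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}

\def\ZZ{\mathbb{Z}}
\def\epi{\twoheadrightarrow}
\def\mono{\rightarrowtail}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Right exact completion and torus bundles]{A short proof that right exact completion distinguishes torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov and Mikhailov found torus bundles over the circle whose fundamental groups have isomorphic pronilpotent completions $\widehat G$ and non-isomorphic right exact completions $\ZZ_\infty G=\pi_1(\ZZ_\infty BG)$. We prove their theorem without computing $\ZZ_\infty G$. An isomorphism of right exact completions yields a $2$-adic matrix, and the determinant of this matrix is an ordinary integer because commuting elements go to commuting elements. The same holds for the inverse matrix, so the determinant is $\pm1$, and the theorem follows. Apart from the Bousfield--Kan description of $\ZZ_\infty$ by simplicial groups, the argument is elementary.
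\end{abstract}

\maketitle

\section*{\bf Introduction}

Let $G=\gamma_1G\supseteq\gamma_2G\supseteq\dots$ be the lower central series of a group $G$. This note compares the two groups
$$\widehat G=\varprojlim\ G/\gamma_nG, \hspace{1cm} \ZZ_\infty G=\pi_1(\ZZ_\infty BG),$$
where $\ZZ_\infty BG$ is the Bousfield--Kan completion \cite{BousfieldKan} of the classifying space. The first is the pronilpotent completion, and the second is the {\it right exact $\ZZ$-completion} of Ivanov and Mikhailov \cite{IM}. Applied to fundamental groups, both give invariants of homology equivalence.

The main result of \cite{IM} is that the second invariant separates $3$-manifolds on which the first one agrees. Let $X_k$ be the torus bundle over the circle with monodromy $a_k=\left(\begin{smallmatrix}-1&k\\0&-1\end{smallmatrix}\right)$, and let $G_k=\ZZ\ltimes_{a_k}\ZZ^2$ be its fundamental group.

\medskip

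\noindent{\bf Theorem} (\cite[Th. 4.1]{IM}){\bf.} {\it For all odd integers $k$ and $l$:
\begin{enumerate}
\item $\widehat{\pi_1X_k}\cong\widehat{\pi_1X_l}$;
\item $\ZZ_\infty\pi_1X_k\not\cong\ZZ_\infty\pi_1X_l$ whenever $kl\not\equiv 1,7\pmod 8$.
\end{enumerate}}

\medskip

Our aim is a short proof of this theorem. One has $\widehat G_k=\ZZ\ltimes_{a_k}\ZZ_2^2$, where $\ZZ_2$ is the ring of $2$-adic integers, and the key step is the following statement (see Proposition \ref{prop_integer}).

\medskip

\noindent{\bf Proposition.} {\it If $v,w\in\ZZ_2^2\subset\widehat G_k$ are the images of two commuting elements of $\ZZ_\infty G_k$, then $\det(v,w)\in\ZZ$.}

\medskip

\noindent An isomorphism $\ZZ_\infty G_k\cong\ZZ_\infty G_l$ induces a matrix $b\in{\rm GL}_2(\ZZ_2)$ that conjugates $a_k$ to $a_l^{\pm1}$. By the proposition, both $\det b$ and $\det b^{-1}$ are integers. So $\det b=\pm1$, which forces $kl$ or $-kl$ to be a $2$-adic square.

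The original proof determines the group $\ZZ_\infty G_k$ completely. It uses the theory of right exact functors, a ${\varprojlim}^1$ sequence, a finiteness theorem for Baer invariants, and $H\ZZ$-localization, and it computes the second homology and the pronilpotent completion of an auxiliary group. None of these steps occurs below. To prove the proposition it is enough to write down one homomorphism out of $\ZZ_\infty G_k$. We never need to know its kernel, because we apply the proposition to an isomorphism and also to its inverse.

Several ingredients are taken from \cite[\S 4]{IM}: the matrix that proves (1), the idea of using a central extension of Heisenberg type, the passage from an isomorphism to a $2$-adic matrix, and the obstruction itself, namely a determinant $\pm1$ that leads to a square modulo $8$. The two lemmas of Section \ref{sec_coeq} are also known in stronger forms, and we give direct proofs of the little that is needed. What is new is that the integrality statement, used in both directions, replaces the computation of $\ZZ_\infty G_k$. We also write the Heisenberg group with the usual symplectic cocycle, so that the monodromy lifts to it without calculation.

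Cha and Orr \cite[\S 2.11]{ChaOrr} study the same manifolds by means of a different functor, the Vogel--Levine localization. Their Milnor invariants of length $\omega$ agree on $X_k$ and $X_l$ exactly when $|k/l|$ is a rational square. Ionin and Mikhailov \cite[Th. D]{IoninMikhailov} construct $4$-manifolds that have isomorphic $\ZZ_\infty\pi_1$ and are separated by the $H\ZZ$-localization tower. We know of no earlier proof of the theorem above other than the one in \cite{IM}.

\section{\bf The group $\ZZ_\infty G$ as a coequalizer}\label{sec_coeq}

We use the following classical description of the Bousfield--Kan completion.

\begin{Theorem}[{\cite[Ch. IV, Prop. 4.1]{BousfieldKan}}]\label{th_BK}
Let $K$ be a reduced simplicial set, let $F_\bullet$ be its Kan loop group, and let $\widehat F_\bullet$ be the degreewise pronilpotent completion of $F_\bullet$. Then $\ZZ_\infty K$ is homotopy equivalent to the classifying space $\overline W\widehat F_\bullet$.
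\end{Theorem}

All groups called $G$ or $G'$ in this section are fundamental groups of finite connected aspherical simplicial complexes. Ordering the vertices of such a complex and collapsing a maximal tree, we get a reduced simplicial set $K\simeq BG$. In its loop group, $F_0$ is free on the nondegenerate edges of $K$, so it has finite rank. Recall that $\pi_0F_\bullet=\pi_1K$, and that for any simplicial group $H_\bullet$ the group $\pi_1\overline WH_\bullet=\pi_0H_\bullet$ is the coequalizer of the two face maps $H_1\rightrightarrows H_0$ (see \cite{May}). Thus Theorem \ref{th_BK} gives
\begin{equation}\label{eq_coeq}
\begin{split}
G&={\rm coeq}\,(d_0,d_1:F_1\rightrightarrows F_0),\\
\ZZ_\infty G&={\rm coeq}\,(\widehat d_0,\widehat d_1:\widehat F_1\rightrightarrows\widehat F_0).
\end{split}
\end{equation}
These are coequalizers of abstract groups: no closure is taken. Let $\varepsilon:F_0\epi G$ be the projection. The maps $F_0\to\widehat F_0$ and $\widehat\varepsilon:\widehat F_0\to\widehat G$ induce homomorphisms
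$$G\overset{\eta}\longrightarrow\ZZ_\infty G\overset{p}\longrightarrow\widehat G,$$
and $p\eta$ is the canonical map.

The first lemma is a part of \cite[Prop. 3.14]{IM}. We prove it by the standard successive approximation argument (compare \cite[Th. 13.3]{Bousfield} and \cite{BaumslagStammbach}). Our convention is $[g,h]=ghg^{-1}h^{-1}$.

\begin{Lemma}\label{lemma_descend}
The map $p$ identifies $\widehat G$ with the pronilpotent completion of $\ZZ_\infty G$. In particular, every isomorphism $\Phi:\ZZ_\infty G\to\ZZ_\infty G'$ induces an isomorphism $\varphi:\widehat G\to\widehat{G'}$ such that $\varphi p=p\Phi$.
\end{Lemma}

\begin{proof}
Let $x_1,\dots,x_r$ be a basis of $F=F_0$. We claim that every $g\in{\rm Ker}(\widehat F\to F/\gamma_2F)$ can be written as
$$g=[u_1,x_1]\cdots[u_r,x_r],\hspace{1cm}u_i\in\widehat F.$$
Suppose that elements $u_i\in F$ solve this equation in $F/\gamma_{n+1}F$; for $n=1$ take $u_i=1$. In $F/\gamma_{n+2}F$ the two sides differ by an element of the central subgroup $\gamma_{n+1}F/\gamma_{n+2}F$. The commutator maps $(\gamma_nF/\gamma_{n+1}F)\otimes(F/\gamma_2F)$ onto this subgroup, so for some $v_i\in\gamma_nF$ we have
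$$g=\prod_i[u_i,x_i]\cdot\prod_i[v_i,x_i]=\prod_i[u_iv_i,x_i]\hspace{1cm}\text{in }F/\gamma_{n+2}F.$$
Replace $u_i$ by $u_iv_i$ and repeat. The resulting sequences converge in $\widehat F$, which proves the claim.

It follows that $\widehat F=F\cdot[\widehat F,\widehat F]$, and so the quotient $\Gamma=\ZZ_\infty G$ of $\widehat F$ satisfies $\Gamma=\eta(G)\cdot[\Gamma,\Gamma]$. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. Hence the first of the maps
$$G/\gamma_nG\longrightarrow\Gamma/\gamma_n\Gamma\longrightarrow G/\gamma_nG$$
induced by $\eta$ and $p$ is surjective. Their composition is the identity, so both are isomorphisms. Now pass to the limit.
\end{proof}

The second lemma is a weak form of right exactness \cite[Prop. 3.3]{IM}; it is also close to the principal fibration lemma \cite[Ch. II, 2.2]{BousfieldKan}. The point is that we divide by the image of $A$ and not by its closure.

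\begin{Lemma}\label{lemma_lift}
Let $A\mono E\epi G$ be a central extension, and let $\iota:E\to\widehat E$ be the canonical map. Then $p:\ZZ_\infty G\to\widehat G$ lifts to a homomorphism $\ZZ_\infty G\to\widehat E/\iota(A)$.
\end{Lemma}

\begin{proof}
The subgroup $\iota(A)$ is central, so the quotient is a group. As $F_0$ is free, $\varepsilon$ lifts to a homomorphism $f:F_0\to E$. The maps $fd_0$ and $fd_1$ agree modulo the central subgroup $A$, so there is a homomorphism $c:F_1\to A$ with
$$fd_0(u)=c(u)\cdot fd_1(u),\hspace{1cm}u\in F_1.$$
Since $A$ is abelian, $c$ extends to $\widehat c:\widehat F_1\to F_1/\gamma_2F_1\to A$. Then
$$\widehat f\,\widehat d_0(u)=\iota(\widehat c(u))\cdot\widehat f\,\widehat d_1(u),\hspace{1cm}u\in\widehat F_1.$$
Indeed, to check this in $E/\gamma_nE$ for $n\geq2$, we may replace $u$ by an element of $F_1$ with the same image in $F_1/\gamma_nF_1$. By \eqref{eq_coeq}, $\widehat f$ induces a homomorphism $\ZZ_\infty G\to\widehat E/\iota(A)$. It lifts $p$ because $\widehat f$ lifts $\widehat\varepsilon$.
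\end{proof}

\section{\bf Torus bundles separated by $\ZZ_\infty\pi_1$}

For an integer $k$ and a commutative ring $R$ put
$$a_k=\begin{pmatrix}-1&k\\0&-1\end{pmatrix},\hspace{1cm}G_k(R)=\ZZ\ltimes_{a_k}R^2,$$
where the generator $t$ of $\ZZ$ acts on column vectors by $tvt^{-1}=a_kv$. The mapping torus $X_k$ of $a_k:\mathbb R^2/\ZZ^2\to\mathbb R^2/\ZZ^2$ is a closed aspherical $3$-manifold with fundamental group $G_k=G_k(\ZZ)$. It has a finite triangulation, so Section \ref{sec_coeq} applies to $G_k$. The theorem of the introduction now reads as follows.

\begin{Theorem}[Ivanov--Mikhailov]\label{th_main}
For all odd integers $k$ and $l$:
\begin{enumerate}
\item $\widehat G_k\cong\widehat G_l$;
\item if $\ZZ_\infty G_k\cong\ZZ_\infty G_l$, then $kl\equiv\pm1\pmod 8$.
\end{enumerate}
\end{Theorem}

We first describe $\widehat G_k$ and prove the integrality statement.

\begin{Lemma}\label{lemma_completion}
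For $n\geq1$ we have $G_k/\gamma_{2n+1}G_k=G_k(\ZZ/4^n)$. Hence $\widehat G_k=G_k(\ZZ_2)$.
\end{Lemma}

\begin{proof}
Since $[t,v]=(a_k-1)v$, induction gives $\gamma_{n+1}G_k=(a_k-1)^n\ZZ^2$ for $n\geq1$. From $(a_k+1)^2=0$ we get $(a_k-1)^2=-4a_k$. As $a_k\in{\rm GL}_2(\ZZ)$, it follows that $\gamma_{2n+1}G_k=4^n\ZZ^2$.
\end{proof}

\begin{Proposition}\label{prop_integer}
Let $g,h\in\ZZ_\infty G_k$ be commuting elements such that $v=p(g)$ and $w=p(h)$ lie in the subgroup $\ZZ_2^2$ of $G_k(\ZZ_2)$. Then $\det(v,w)\in\ZZ$.
\end{Proposition}

\begin{proof}
Let $N(R)$ be the Heisenberg group, that is, the set $R^2\times R$ with the product
\begin{equation}\label{eq_heisenberg}
(x,r)(y,s)=(x+y,\ r+s+\det(x,y)).
\end{equation}
Since $\det a_k=1$, the map $(x,r)\mapsto(a_kx,r)$ is an automorphism of $N(R)$. The corresponding semidirect product $E(R)=\ZZ\ltimes N(R)$ is a central extension
$$R\mono E(R)\epi G_k(R),$$
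natural in $R$. By Lemma \ref{lemma_completion} the group $G_k(\ZZ/4^n)$ is nilpotent, and hence so is $E(\ZZ/4^n)$. The reductions $E(\ZZ)\to E(\ZZ/4^n)$ therefore induce a homomorphism
$$\widehat{E(\ZZ)}\longrightarrow\varprojlim\ E(\ZZ/4^n)=E(\ZZ_2),$$
which extends the inclusion $E(\ZZ)\subset E(\ZZ_2)$ and commutes with the projections to $\widehat G_k=G_k(\ZZ_2)$. So Lemma \ref{lemma_lift}, applied to $\ZZ\mono E(\ZZ)\epi G_k$, shows that $p$ lifts to a homomorphism
$$\ZZ_\infty G_k\longrightarrow E(\ZZ_2)/\ZZ,$$
where $\ZZ$ stands for the central subgroup $0\times\ZZ\subset N(\ZZ_2)$.

The images of $g$ and $h$ are represented by elements $(v,r)$ and $(w,s)$ of $N(\ZZ_2)$ that commute modulo $\ZZ$. By \eqref{eq_heisenberg} this means that $2\det(v,w)\in\ZZ$. Since $\ZZ\cap2\ZZ_2=2\ZZ$, we obtain $\det(v,w)\in\ZZ$.
\end{proof}

\subsection*{Proof of Theorem \ref{th_main}}

(1) The matrix $\delta=\left(\begin{smallmatrix}l&0\\0&k\end{smallmatrix}\right)$ is invertible over $\ZZ_2$ and satisfies $\delta a_k=a_l\delta$. So $t\mapsto t$, $v\mapsto\delta v$ is an isomorphism $G_k(\ZZ_2)\cong G_l(\ZZ_2)$, and Lemma \ref{lemma_completion} applies.

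(2) Let $\Phi:\ZZ_\infty G_k\to\ZZ_\infty G_l$ be an isomorphism. By Lemmas \ref{lemma_descend} and \ref{lemma_completion} there is an isomorphism $\varphi:G_k(\ZZ_2)\to G_l(\ZZ_2)$ with $\varphi p=p\Phi$. The group $\ZZ_2^2$ is $3$-divisible, so it has no nonzero homomorphism to $\ZZ$. Hence $\varphi$ and $\varphi^{-1}$ map $\ZZ_2^2$ into $\ZZ_2^2$, and $\varphi$ restricts to an automorphism $b$ of $\ZZ_2^2$. It preserves the subgroups $2^n\ZZ_2^2$, so it is continuous and $b\in{\rm GL}_2(\ZZ_2)$. On the quotient $\ZZ$ the map $\varphi$ induces $\pm1$, and therefore
\begin{equation}\label{eq_conj}
ba_k=a_l^{\pm1}b=a_{\pm l}\,b.
\end{equation}

The basis vectors $e_1,e_2\in\ZZ^2$ commute in $G_k$. So $\Phi\eta(e_1)$ and $\Phi\eta(e_2)$ commute in $\ZZ_\infty G_l$, and $p$ sends them to $be_1$ and $be_2$. Proposition \ref{prop_integer} gives $\det b\in\ZZ$. The same argument for $\Phi^{-1}$ gives $\det b^{-1}\in\ZZ$. Thus
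$$\det b=\pm1.$$

Finally, $\det(a_mv,v)=mv_2^2$ for every integer $m$ and every vector $v=(v_1,v_2)$. If $\beta\in\ZZ_2$ is the second coordinate of $be_2$, then \eqref{eq_conj} yields
$$k\det b=\det(ba_ke_2,\,be_2)=\det(a_{\pm l}\,be_2,\,be_2)=\pm l\beta^2.$$
Hence $kl=\pm(l\beta)^2$. Since $kl$ is odd and every odd square in $\ZZ/8$ equals $1$, we conclude that $kl\equiv\pm1\pmod 8$. \qed

\end{document}
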